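\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\BV}{\mathrm{BV}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Large deviations for intermittent maps by monotonicity]
{Large deviations for sequential and random systems of intermittent maps:
a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

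\begin{abstract}
We give a short, self-contained proof of the large deviations theorem of
Nicol, Perez Pereira and T\"or\"ok for sequential compositions of
intermittent maps. It covers the full parameter range and both reference
measures, loses no logarithmic factor, and applies to observables of bounded
variation. The loss of memory on which the theorem rests is proved here, by
subtracting constants from monotone densities. The proof needs no distortion
estimate, induced map or martingale approximation. We also deduce the
moderate, annealed and quenched estimates, and the need for centering in the
quenched central limit theorem (CLT).
\end{abstract}

\maketitle

\section{Introduction}

Polynomial large deviations for a single intermittent map were established
in \cite{MN08,Mel09}. For compositions of different
Liverani--Saussol--Vaienti maps \cite{LSV99} with parameters at most
$\alpha<1$, the known results include: in \cite{AHNTV15}, loss of memory at
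the rate $n^{1-1/\alpha}(\log n)^{1/\alpha}$; in \cite{NTV18}, central limit
theorems; and in \cite{NPT21}, large deviations. The main theorem of the
last paper, \cite[Theorem 4.1]{NPT21}, concerns the centered Birkhoff sums
$\hS_n$ of a $C^1$ observable $\varphi$. With $\beta=\frac1\alpha-1$, it
states that for $p>\max\{1,\beta\}$, $\epsilon>0$ and $n\ge2$,
\begin{equation}\label{eq:NPT}
  m\{|\hS_n|>n\epsilon\}\le
  \left(\frac{4p}{1-\beta/p}\right)^p C^p\,
  n^{-\beta}(\log n)^{1/\alpha}\epsilon^{-2p},
\end{equation}
together with the corresponding bound on the moment of order $2p$. Here $C$
depends only on $\alpha$ and $\|\varphi\|_{C^1}$, and Lebesgue measure $m$
may be replaced by $d\tm=x^{-\alpha}dm$.

We know of two proofs. The one in \cite{NPT21} combines a reverse martingale
approximation, Rio's inequality, a decomposition of observables into
elements of an invariant cone, and the loss of memory of \cite{AHNTV15}.
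Most of the difficulty lies in this last ingredient. It is obtained by
smoothing the transfer operators and bounding the resulting kernel from
below, which requires controlling the distortion along the orbit of an
arbitrary small interval. The second proof, by Korepanov and Lepp\"anen
\cite{KL21}, uses first return maps, their distortion bounds, a coupling and
martingale estimates. It removes the logarithm, improves the power of
$\epsilon$, and treats H\"older observables.

In this article we prove \eqref{eq:NPT} directly from the formula for the
transfer operator. We use a set $\cK$ of non-increasing functions which is
preserved by the dynamics and \emph{also by the subtraction of constants},
as long as the result is non-negative. After $n$ steps, an element of $\cK$
with integral $\delta$ is at least $c\delta-O(n^{-\beta})$ everywhere.
Removing this constant from two such functions gives a scalar recursion,
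whose solution is loss of memory at the rate $n^{-\beta}$. A telescoping sum
then gives the moment bound. The complete proof consists of
Section~\ref{sec:background} and two paragraphs in Section~\ref{sec:seq}.
The rest of the article contains applications.

Several of the ideas come from earlier work. The use of monotone densities
and lower bounds for piecewise convex maps goes back to Lasota and Yorke
\cite{LY82}, and $\cK$ is a relaxation of the cone of \cite{LSV99}. The
closest argument we know is that of Cui and Lepp\"anen \cite{CL26}, which
builds on work of Cui and of Stenlund and Sulku. They subtract constants
from bounded non-increasing densities to get exponential loss of memory, and
then pass to functions of bounded variation. They assume expansion on
average at the origin, which excludes our maps. The new point here is the
lower bound of Lemma~\ref{lem:lower}, which holds at a neutral fixed point,
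uniformly over a class that survives the subtraction.
Lemma~\ref{lem:moment} is a simple case of the inequalities of Rio
\cite{Rio00} and Dedecker and Doukhan \cite{DD03}, and we prove it by a
variant of their telescoping argument.

\subsection*{Improvements of earlier results}
Our contribution is the proof; the rate $n^{-\beta}$ is already in
\cite{KL21}, whose finer estimates we do not reprove. In comparison with
\cite{NPT21}:
\begin{itemize}
\item the proof of \eqref{eq:NPT} quotes no result on mixing and no moment
  inequality;
\item the factors $(\log n)^{1/\alpha}$ and $(4p)^p$ disappear, and
  $\varphi$ need only have bounded variation;
\item one argument handles $m$, $\tm$ and the stationary measure of the
  random system.
\end{itemize}

\section{Notation and assumptions}

Fix $0<\alpha<1$ and put $\beta:=\frac1\alpha-1$. We write $\cB$ for the
Borel sets of $[0,1]$, $m(f)$ for $\int_0^1f\,dm$, and
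$\|\varphi\|_{\BV}$ for the sum of $\sup|\varphi|$ and the total variation
of $\varphi$. For $0<\gamma\le\alpha$ let
\[
  T_\gamma(x)=
  \begin{cases}
    x\,(1+(2x)^\gamma), & 0\le x\le 1/2,\\
    2x-1, & 1/2<x\le 1,
  \end{cases}
\]
and let $v_\gamma\colon[0,1]\to[0,\frac12]$ be the inverse of the left
branch. That branch has derivative $1+(1+\gamma)(2x)^\gamma$, so
$v_\gamma'$ is decreasing and $v_\gamma'\ge\frac13$. The transfer operator
is defined pointwise on $(0,1]$ by
\begin{equation}\label{eq:P}
  P_\gamma f(x)=v_\gamma'(x)\,f(v_\gamma(x))
  +\tfrac12 f\left(\tfrac{1+x}{2}\right).
\end{equation}
A change of variables gives $m(g\,P_\gamma f)=m(f\cdot g\circ T_\gamma)$ for
integrable $f$ and bounded $g$. In particular $P_\gamma$ preserves
integrals.

Given a sequence $\gamma_1,\gamma_2,\ldots$ in $(0,\alpha]$, we abbreviate
$T_{\gamma_k},v_{\gamma_k},P_{\gamma_k}$ to $T_k,v_k,P_k$ and set
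\[
  \cT^n:=T_n\circ\dots\circ T_1,\qquad
  \cP^n_k:=P_n\cdots P_k,\qquad \cP^n:=\cP^n_1 .
\]
Empty compositions are the identity. No constant below depends on the
sequence, so an estimate for $\cP^{n-k}$ also applies to $\cP_{k+1}^{n}$.

Let $V(x):=\frac{2}{1-\alpha}x^{1-\alpha}$ and
\[
  \cK:=\Bigl\{f\colon(0,1]\to[0,\infty)\ \Big|\ f\text{ non-increasing},\
  m(f)\le1,\ \int_0^xf\,dm\le V(x)\text{ for all }x\Bigr\}.
\]
This convex set contains the probability densities $\one$ and
$(1-\alpha)x^{-\alpha}$. Unlike the cone of \cite{LSV99}, it has the evident
property
\begin{equation}\label{eq:hereditary}
  f\in\cK,\quad 0\le g\le f,\quad g\text{ non-increasing}
  \quad\Longrightarrow\quad g\in\cK .
\end{equation}
Finally, for $n\ge0$ put
\[
  y_n:=(1+\alpha n/2)^{-1/\alpha},\qquad r_n:=V(y_n).
\]
Then $r_n\le a(n+1)^{-\beta}$ with $a:=\frac{2}{1-\alpha}(2/\alpha)^\beta$.

\subsection*{Random dynamical systems}
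The following is used only from Section~\ref{sec:random} on. Let
$\Omega\subset(0,\alpha]$ be finite, let $(q_\gamma)_{\gamma\in\Omega}$ be a
positive probability vector, and let $\nu$ be the associated Bernoulli
measure on $\Sigma:=\Omega^{\bN}$, with shift $\tau$. Each $\omega\in\Sigma$
is a sequence of parameters, and defines $\cT^n_\omega$, $\cP^n_\omega$ and
the uncentered sums $S_{n,\omega}:=\sum_{j=1}^n\varphi\circ\cT^j_\omega$. We
put $F(\omega,x):=(\tau\omega,T_{\omega_1}x)$ and
$P:=\sum_\gamma q_\gamma P_\gamma$, so that
$P^n=\int\cP^n_\omega\,d\nu(\omega)$.

\section{Loss of memory and the moment inequality}\label{sec:background}

We begin with the effect of a single map.

\begin{lema}[One step]\label{lem:step}
Let $0<\gamma\le\alpha$ and $f\in\cK$. Then $P_\gamma f\in\cK$, and for
$0<x\le1$ and $v=v_\gamma(x)$,
\begin{gather}
  v^{-\alpha}\ge x^{-\alpha}+\alpha/2,\label{eq:escape}\\
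  \int_0^xP_\gamma f\,dm\le\int_0^{v}f\,dm+m(f)\,\bigl(V(x)-V(v)\bigr).
  \label{eq:drift}
\end{gather}
\end{lema}

\begin{proof}
Since $x\le2v\le1$, we have $x-v=v(2v)^\gamma\ge\frac12x^{1+\alpha}$. By the
mean value theorem,
\[
  v^{-\alpha}-x^{-\alpha}\ge\alpha x^{-1-\alpha}(x-v)\ge\alpha/2,
  \qquad V(x)-V(v)\ge2x^{-\alpha}(x-v)\ge x .
\]
The second term of \eqref{eq:P} is at most $\frac12f(\frac12)\le m(f)$, so
integrating \eqref{eq:P} over $(0,x]$ gives \eqref{eq:drift}. The right side
of \eqref{eq:drift} is at most $V(x)$, and both terms of \eqref{eq:P} are
non-negative and non-increasing. Hence $P_\gamma f\in\cK$.
\end{proof}

\begin{lema}[Lower bound]\label{lem:lower}
There is $c\in(0,\frac12]$, depending only on $\alpha$, such that
\[
  \cP^nf(x)\ge c\,\bigl(m(f)-2r_n\bigr)
  \qquad\text{for all } f\in\cK,\ n\ge0,\ 0<x\le1 .
\]
\end{lema}

\begin{proof}
Let $\ell$ be the least integer with $r_\ell\le\frac12$, and let
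$c:=\frac12\,3^{-\ell}$. For $n<\ell$ the right side is negative. For
$n\ge\ell$ put $g:=\cP^{n-\ell}f$ and
$z:=v_1\circ\dots\circ v_{n-\ell}(y_\ell)$. By \eqref{eq:escape},
$z\le y_n$. Apply \eqref{eq:drift} $n-\ell$ times. The terms in $V$
telescope, and
\[
  \int_0^{y_\ell}g\,dm\le\int_0^zf\,dm+m(f)\,V(y_\ell)\le r_n+\tfrac12m(f).
\]
As $g$ is non-increasing with integral $m(f)$, it follows that
\[
  g(y_\ell)\ge\int_{y_\ell}^1g\,dm\ge\tfrac12m(f)-r_n .
\]
In the remaining $\ell$ operators keep only the first term of \eqref{eq:P}.
Using \eqref{eq:escape} again,
\[
  \cP^nf(x)\ge3^{-\ell}g\bigl(v_{n-\ell+1}\circ\dots\circ v_n(x)\bigr)
  \ge3^{-\ell}g(y_\ell). \qedhere
\]
\end{proof}

\begin{prop}[Loss of memory]\label{prop:memory}
There is $C_\alpha\ge1$, depending only on $\alpha$, such that for all
$f,g\in\cK$ with $m(f)=m(g)$ and all $n\ge0$,
\[
  \|\cP^n(f-g)\|_{L^1(m)}\le C_\alpha(n+1)^{-\beta}.
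\]
\end{prop}

\begin{proof}
Define
\[
  d_n:=\inf\{m(u): \cP^n(f-g)=u-w\text{ with }u,w\in\cK\}.
\]
Such representations exist by Lemma~\ref{lem:step}, and $m(u)=m(w)$ in each
of them. Thus $d_n\le1$ and $\|\cP^n(f-g)\|_{L^1(m)}\le2d_n$.

Let $k\le n$ and take a representation $\cP^k(f-g)=u-w$. By
Lemma~\ref{lem:lower}, both $\cP^n_{k+1}u$ and $\cP^n_{k+1}w$ are bounded
below by $b:=c\max\{0,m(u)-2r_{n-k}\}$. By \eqref{eq:hereditary},
\[
  \cP^n(f-g)=(\cP^n_{k+1}u-b)-(\cP^n_{k+1}w-b)
\]
is a representation at time $n$, so $d_n\le m(u)-b\le(1-c)m(u)+r_{n-k}$.
Therefore
\begin{equation}\label{eq:recursion}
  d_n\le(1-c)\,d_k+r_{n-k}\qquad(0\le k\le n).
\end{equation}

Fix $\theta\in(0,1)$ with $\rho:=(1-c)\theta^{-\beta}<1$ (a familiar device
in renewal estimates; compare \cite[Lemma A.1]{KW26}). Choose
$k=\lfloor\theta(n+1)\rfloor\le n$. Then $k+1\ge\theta(n+1)$ and
$n-k+1\ge(1-\theta)(n+1)$, so \eqref{eq:recursion} gives
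\[
  (n+1)^\beta d_n\le\rho\,(k+1)^\beta d_k+a(1-\theta)^{-\beta}.
\]
Taking the maximum over $n\le N$, we find
$\max_{n\le N}(n+1)^\beta d_n\le a(1-\theta)^{-\beta}/(1-\rho)$ for
every~$N$.
\end{proof}

\begin{coro}\label{cor:BV}
If $h\in\cK$, $\psi$ has bounded variation and $m(\psi h)=0$, then
\[
  \|\cP^n(\psi h)\|_{L^1(m)}\le C_\alpha\|\psi\|_{\BV}(n+1)^{-\beta}.
\]
\end{coro}

\begin{proof}
Assume $\|\psi\|_{\BV}=1$. The Jordan decomposition, started from the
endpoint $1$, gives $\psi=\psi_1-\psi_2$ with $\psi_i$ non-increasing and
$0\le\psi_i\le1$. By \eqref{eq:hereditary}, Proposition~\ref{prop:memory}
applies to $\psi_1h$ and $\psi_2h$.
\end{proof}

The next lemma converts decay of correlations into moments.

\begin{lema}[Moment inequality]\label{lem:moment}
Let $\cB_1\supset\cB_2\supset\cdots$ be $\sigma$-algebras on a probability
space, and let $X_k$ be $\cB_k$-measurable with $|X_k|\le L$. Suppose that
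\begin{equation}\label{eq:cor}
  |\bE(X_jG)|\le L\,(k-j+1)^{-\beta}
\end{equation}
whenever $j\le k$ and $G$ is $\cB_k$-measurable with $|G|\le1$. Then for all
$p\ge1$,
\begin{equation}\label{eq:moment}
  \|X_1+\dots+X_n\|_{2p}^2\le8p^2L^2\,n\sum_{s=1}^ns^{-\beta/p}.
\end{equation}
\end{lema}

\begin{proof}
Taking for $G$ the sign of $\bE(X_j|\cB_k)$, and using
$|\bE(X_j|\cB_k)|\le L$, we get
\[
  \|\bE(X_j|\cB_k)\|_p^p\le L^{p-1}\|\bE(X_j|\cB_k)\|_1
  \le L^p(k-j+1)^{-\beta}.
\]
Put $R_k:=X_k+\dots+X_n$, $R_{n+1}:=0$ and $M:=\max_k\|R_k\|_{2p}$; we may
assume $M>0$. Let $\Phi(t):=|t|^{2p-2}t$ and
$\Delta_k:=\Phi(R_k)-\Phi(R_{k+1})$, which is $\cB_k$-measurable. By the
mean value theorem,
$|\Delta_k|\le2pL(|R_k|^{2p-2}+|R_{k+1}|^{2p-2})$, so
\[
  \|\Delta_k\|_{p/(p-1)}\le4pLM^{2p-2}.
\]
(For $p=1$ this is the $L^\infty$ norm, and $\Delta_k=X_k$.) By convexity of
$|t|^{2p}$,
\[
  |R_j|^{2p}-|R_{j+1}|^{2p}\le2pX_j\Phi(R_j)=2p\sum_{k=j}^nX_j\Delta_k .
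\]
Sum over $j\ge i$, take expectations and use H\"older's inequality:
\[
  \bE|R_i|^{2p}\le2p\sum_{i\le j\le k\le n}
  \bE\bigl[\bE(X_j|\cB_k)\,\Delta_k\bigr]
  \le8p^2L^2M^{2p-2}\,n\sum_{s=1}^ns^{-\beta/p}.
\]
Now maximize over $i$ and divide by $M^{2p-2}$.
\end{proof}

\section{Polynomial bounds for large and moderate deviations}

\subsection{Sequential dynamical systems}\label{sec:seq}

Fix any sequence of parameters in $(0,\alpha]$, an observable $\varphi$ of
bounded variation, and a probability measure $\lambda$ with density
$h\in\cK$. The centered sums are
\[
  \hS_n:=\sum_{j=1}^n
  \bigl[\varphi\circ\cT^j-\lambda(\varphi\circ\cT^j)\bigr].
\]
From now on $L:=2C_\alpha\|\varphi\|_{\BV}$ and $C:=8L^2/\alpha^3$. These
constants depend only on $\alpha$ and $\|\varphi\|_{\BV}$.

\begin{teo}[Sequential LD]\label{th:LD}
Let $p\ge1$ with $p>\beta$. For all $n\ge1$ and $\epsilon>0$,
\begin{align}
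  \bE_\lambda|\hS_n|^{2p}&\le\left(\frac{C}{1-\beta/p}\right)^pn^{2p-\beta},
  \label{eq:main-moment}\\
  \lambda\{|\hS_n|>n\epsilon\}&\le
  \left(\frac{C}{1-\beta/p}\right)^pn^{-\beta}\epsilon^{-2p}.
  \label{eq:main-LD}
\end{align}
\end{teo}

\begin{rem}
This contains all of \cite[Theorem 4.1]{NPT21}. Indeed,
$\|\varphi\|_{\BV}\le\|\varphi\|_\infty+\|\varphi'\|_\infty$ for
$\varphi\in C^1$, and we may take $\lambda=m$ or $\lambda=(1-\alpha)\tm$. As
in \cite[Section 2]{NPT21}, centering with respect to $\tm$ means
subtracting the normalized mean. Since $p\ge1$, the total mass
$(1-\alpha)^{-1}$ of $\tm$ and the factor $(\log2)^{-1/\alpha}$ can be
absorbed into $C^p$.
\end{rem}

Moderate deviations, as in \cite[Theorem 4.4]{NPT21}, come from the same
computation.

\begin{teo}[Sequential moderate deviations]\label{th:MD}
Let $\frac12<\eta\le1$, $t>0$ and $n\ge1$. Then
\[
  \lambda\{|\hS_n|>tn^\eta\}\le
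  \begin{cases}
    C(1-\beta)^{-1}\,n^{2(1-\eta)-\beta}\,t^{-2}, & \alpha>\frac12,\\[2pt]
    C^\beta(1+\log n)^\beta\,n^{-\beta(2\eta-1)}\,t^{-2\beta},
      & \alpha\le\frac12 .
  \end{cases}
\]
\end{teo}

\begin{proof}[Proof of Theorem~\ref{th:LD}]
Put $\psi_j:=\varphi-\lambda(\varphi\circ\cT^j)$, $X_j:=\psi_j\circ\cT^j$
and $\cB_k:=(\cT^k)^{-1}\cB$. Then $\|\psi_j\|_{\BV}\le2\|\varphi\|_{\BV}$,
and in particular $|X_j|\le L$. A $\cB_k$-measurable $G$ with $|G|\le1$ has
the form $g\circ\cT^k$ with $|g|\le1$, and for $j\le k$,
\[
  \bE_\lambda(X_jG)=\int g\cdot\cP^k_{j+1}(\psi_j\,\cP^jh)\,dm .
\]
Since $\cP^jh\in\cK$ and $m(\psi_j\cP^jh)=0$, Corollary~\ref{cor:BV} gives
\eqref{eq:cor}. Hence \eqref{eq:moment} holds for $\hS_n$.

For $p>\beta$ we have
$\sum_{s=1}^ns^{-\beta/p}\le n^{1-\beta/p}/(1-\beta/p)$. If $p\le1/\alpha$,
then $8p^2L^2\le C$ and \eqref{eq:main-moment} follows. At $p_0=1/\alpha$ we
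have $1-\beta/p_0=\alpha$, so \eqref{eq:moment} gives
$\bE_\lambda|\hS_n|^{2p_0}\le C^{p_0}n^{2p_0-\beta}$. For $p>p_0$, the
trivial bound $|\hS_n|^2\le L^2n^2\le Cn^2$ then yields
$\bE_\lambda|\hS_n|^{2p}\le C^pn^{2p-\beta}$. This proves
\eqref{eq:main-moment} in all cases, and Markov's inequality gives
\eqref{eq:main-LD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MD}]
If $\alpha>\frac12$, take $p=1$ and $\epsilon=tn^{\eta-1}$ in
\eqref{eq:main-LD}. If $\alpha\le\frac12$, take $p=\beta\ge1$ in
\eqref{eq:moment} to get $\|\hS_n\|_{2\beta}^2\le Cn(1+\log n)$, and apply
Markov's inequality.
\end{proof}

\subsection{Random dynamical systems}\label{sec:random}

We next recover \cite[Theorems 4.6 and 4.8]{NPT21}, again without
logarithms.

\begin{rem}\label{rem:stationary}
By convexity $P\cK\subset\cK$. By averaging over $\omega$,
Lemma~\ref{lem:lower}, Proposition~\ref{prop:memory} and
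Corollary~\ref{cor:BV} hold with $P^n$ in place of $\cP^n$. Comparing $\one$
with $P^k\one$ shows that $P^n\one$ is Cauchy in $L^1(m)$. Its limit has a
version $h_\mu\in\cK$, with $Ph_\mu=h_\mu$ and $h_\mu\ge c$ almost
everywhere. Thus $\mu:=h_\mu m$ is a stationary probability measure, that
is, $F$ preserves $\nu\otimes\mu$. It is the only absolutely continuous one,
because $P^nf\to m(f)h_\mu$ for $f$ of bounded variation, hence for all
$f\in L^1(m)$. The case $\Omega=\{\gamma\}$ gives the invariant measure
$\mu_\gamma=h_\gamma m$ of $T_\gamma$, with $h_\gamma\in\cK$.
\end{rem}

\begin{teo}[Annealed LD]\label{th:annealed}
Let $\varphi$ have bounded variation, with $\mu(\varphi)=0$. Then
Theorem~\ref{th:LD} holds with $\nu\otimes\mu$ in place of $\lambda$ and
$S_{n,\omega}(x)$ in place of $\hS_n$.
\end{teo}

\begin{proof}
Put $X_j(\omega,x):=\varphi(\cT^j_\omega x)$, and let $\cB_k$ be the
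$\sigma$-algebra generated by $F^k$. Let $G=g\circ F^k$ with $|g|\le1$, and
put $\bar g:=\int g(\omega,\cdot)\,d\nu(\omega)$. The measure
$\nu\otimes\mu$ is invariant, and $\tau^{k-j}\omega$ is independent of
$\omega_1,\dots,\omega_{k-j}$. Hence
\[
  \bE_{\nu\otimes\mu}(X_jG)=\int\bar g\cdot P^{k-j}(\varphi h_\mu)\,dm .
\]
So \eqref{eq:cor} holds, and the second paragraph of the proof of
Theorem~\ref{th:LD} applies unchanged.
\end{proof}

\begin{teo}[Quenched LD]\label{th:quenched}
Let $\varphi$ be as in Theorem~\ref{th:annealed}, let $p\ge1$ with
$p>\beta$, and let $\kappa>2p+1$. There is $C'=C'(\alpha,p,\kappa,\varphi)$
and, for $\nu$-a.e.\ $\omega$, an integer $N(\omega)$ such that
\[
  m\{|S_{n,\omega}|>n\epsilon\}\le C'n^{-\beta}\epsilon^{-\kappa}
  \qquad\text{for all }n\ge N(\omega),\ \epsilon>0 .
\]
In particular the value $\kappa=\lceil4p/(1-\alpha)\rceil$ of \cite{NPT21}
is allowed.
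\end{teo}

\begin{proof}
We use the subsequence argument of \cite{NPT21}. We may assume
$\sup|\varphi|\le1$, and then $\epsilon\le1$. Put $\delta:=\beta/\kappa<1$
and $A_n(\omega):=\mu(S_{n,\omega})$. By Theorem~\ref{th:annealed} and the
inequalities of Jensen and Markov,
\[
  \nu\{|A_n|>n^{1-\delta}\}=O\bigl(n^{-\delta(\kappa-2p)}\bigr).
\]
This is summable along $n_k:=\lceil k^{1/\delta}\rceil$. Moreover
$|A_{n+1}-A_n|\le1$ and $n_{k+1}-n_k=O(n_k^{1-\delta})$. By the
Borel--Cantelli lemma there is $B=B(\delta)$ such that, almost surely,
$|A_n|\le Bn^{1-\delta}$ for all $n\ge N(\omega)$.

Fix such an $n$. If $\epsilon<2Bn^{-\delta}$, then
$(2B)^\kappa n^{-\beta}\epsilon^{-\kappa}>1$ and the bound is trivial.
Otherwise $|S_{n,\omega}|>n\epsilon$ implies
$|S_{n,\omega}-A_n|>n\epsilon/2$. Apply \eqref{eq:main-LD} with
$\lambda=\mu$, and use $m\le\mu/c$ and $\epsilon^{-2p}\le\epsilon^{-\kappa}$.
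\end{proof}

\section{The need for centering in the quenched CLT}

We do not reprove the central limit theorems of \cite{NPT21}. Their
obstruction to an uncentered CLT, \cite[Theorem 5.3]{NPT21}, does follow
quickly from Proposition~\ref{prop:memory}, without a product system or
Liv\v{s}ic regularity. As in \cite{AA16}, we study the variance of the
random means, for which we use Gordin's decomposition \cite{Gor69}. The
hypothesis of \cite{NPT21}, that two of the numbers $\mu_\gamma(\varphi)$
differ, implies the one below.

\begin{teo}
Let $\alpha<\frac12$, and let $\lambda$ be a probability measure with
density $h\in\cK$, for example $m$ or $\mu$. Let $\varphi$ have bounded
variation, with $\mu(\varphi)=0$ and $\mu_\gamma(\varphi)\ne0$ for some
$\gamma\in\Omega$. Then the set of $\omega$ for which
$S_{n,\omega}/\sqrt n$ converges in distribution under $\lambda$ to a
centered normal law does not have full $\nu$-measure.
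\end{teo}

\begin{proof}
Suppose it has full measure. Put $f_j:=\cP^j_\omega h$ and
$A_n:=\lambda(S_{n,\omega})=\sum_{j=1}^nm(\varphi f_j)$. Since $\beta>1$,
\eqref{eq:moment} with $p=1$ shows that $(S_{n,\omega}-A_n)/\sqrt n$ is
bounded in $L^2(\lambda)$. For almost every $\omega$, tightness therefore
forces $A_n/\sqrt n$ to be bounded. Then $S_{n,\omega}/\sqrt n$ is bounded
in $L^2(\lambda)$, so its mean converges to that of the limit law. Thus
$A_n/\sqrt n\to0$ almost surely.

For a probability density $f\in\cK$ define
\[
  W(f):=\sum_{k\ge0}m(\varphi\,P^kf)
  =\sum_{k\ge0}m\bigl(\varphi\,P^k(f-h_\mu)\bigr).
\]
The series converges uniformly in $f$, by Remark~\ref{rem:stationary}. So
$W$ is affine, bounded and $L^1$-continuous, and $W(f)-W(Pf)=m(\varphi f)$.
The variables $D_j:=W(f_j)-W(Pf_{j-1})$ are bounded martingale differences
for the filtration $\sigma(\omega_1,\dots,\omega_j)$, and
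$Z_n:=\sum_{j=1}^nD_j=A_n+O(1)$. Boundedness of the differences gives
$\bE_\nu Z_n^4=O(n^2)$. By uniform integrability,
\begin{equation}\label{eq:degenerate}
  \frac1n\sum_{j=1}^n\bE_\nu D_j^2=\frac1n\,\bE_\nu Z_n^2\longrightarrow0 .
\end{equation}

If $\omega_{j-N}=\dots=\omega_j=\gamma$, Proposition~\ref{prop:memory} puts
$f_{j-1}$ and $f_j$ within $C_\alpha(N+1)^{-\beta}$ of $h_\gamma$ in
$L^1(m)$. Since $W(h_\gamma)-W(Ph_\gamma)=\mu_\gamma(\varphi)$, we can fix
$N$ so large that $|D_j|\ge\frac12|\mu_\gamma(\varphi)|$ on this event. Then
$\bE_\nu D_j^2\ge\frac14q_\gamma^{N+1}\mu_\gamma(\varphi)^2$ for all $j>N$,
contrary to \eqref{eq:degenerate}.
\end{proof}

\end{document}
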